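\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sect}[1]{\par\vspace{.3in}\noindent{\bf #1}\par\nopagebreak\vspace{.12in}}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1} {\it #2}\par\medskip}
\newcommand{\pf}[1][Proof.]{\par\smallskip\noindent{\bf #1} }
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}
\title{Almost Geodesic Completeness without Properness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A geodesic segment in a CAT(0) space may run into a dead end. When the space has many symmetries, one hopes to avoid the dead end by moving the endpoint a bounded distance. Mihalik's definition makes this precise:

\smallskip
{\it A geodesic space $X$ is almost geodesically complete if, for some constant $C$ and all $p,q\in X$, there is a geodesic ray issuing from $p$ that passes within distance $C$ of $q$.}
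\smallskip

Ontaneda \cite[Theorem B]{O} established this property for noncompact proper CAT(0) spaces with a cocompact isometric action whose orbits are discrete. Geoghegan and Ontaneda \cite{GO} removed the discreteness hypothesis. Danielski \cite[Theorem 8.1]{D} carried their argument over to proper, cocompact, finite-dimensional spaces with a consistent conical bicombing and at least two boundary points. These proofs depend on properness, through cohomology with compact supports and through the extraction of a ray from a sequence of segments. They do not apply, for instance, to CAT(0) complexes that are not locally finite.

We show that properness can be dispensed with. An isometric action is {\it cobounded} if the translates of some bounded set cover the space, and a space is cobounded if it admits such an action.

\stmt{Theorem A.}{An unbounded complete CAT(0) space $X$ is almost geodesically complete in each of the following cases:

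(i) some group acts on $X$ cocompactly by isometries with discrete orbits;

(ii) $X$ is cobounded, and its geometric dimension or its asymptotic dimension is finite.}

Part (i) is Ontaneda's theorem with ``noncompact proper'' weakened to ``unbounded complete''. Both parts come from a result that needs neither a group nor the CAT(0) inequality. Roughly, $X$ is {\it weakly homogeneous} if its compact subsets can be moved anywhere by uniformly coarse embeddings, and has {\it finite width} if they are uniformly finite-dimensional at one fixed scale. The precise definitions are in section 1.

\stmt{Theorem B.}{Let $X$ be an unbounded complete metric space with a conical bicombing $\sigma$. If $X$ is weakly homogeneous and has finite width, then $X$ is almost geodesically complete. If $\sigma$ is consistent, the rays can be taken to be $\sigma$-rays.}

The proof has a topological half and a metric half. We write $B(q,r)$ for the closed ball, and $m_p(x)=\sigma_{px}(1/2)$ for the midpoint of the chosen geodesic from $p$ to $x$.

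\stmt{Proposition A.}{Let $X$ be an unbounded, weakly homogeneous metric space of finite width whose closed balls are contractible. There are $i\ge0$ and $r>0$ such that, for all $q\in X$ and $R\ge r$, inclusion induces a nonzero map
$$\tilde H_i(X\setminus B(q,R);\Z/2)\longrightarrow \tilde H_i(X\setminus B(q,r);\Z/2).$$}

\stmt{Proposition B.}{Let $X$ be an unbounded complete metric space with a conical bicombing $\sigma$, let $p\in X$, and let $a,b\ge0$. Suppose that every $q\in X$ is within $a+b\log(2+d(p,q))$ of a point of $m_p(X)$. Then every $q$ is within $a'+2b\log(2+d(p,q))$ of a ray issuing from $p$, where $a'$ depends only on $a$ and $b$. If $\sigma$ is consistent, this ray can be taken to be a $\sigma$-ray.}

\pf[Proof of Theorem B from Propositions A and B.]
Take $i$ and $r$ from Proposition A. By Proposition B with $b=0$, it is enough to see that $m_p(X)$ meets $B(q,r)$ for all $p,q$. Suppose it does not, and let $z$ be a reduced $i$-cycle outside $B(q,R)$, where $R=3d(p,q)+2r$. For $x\notin B(q,R)$ and $t\in[1/2,1]$ we have $d(p,\sigma_{px}(t))>d(p,q)+r$. Hence $z$ is homologous to $m_p(z)$ outside $B(q,r)$. Since $X$ is contractible, $z=\partial c$ for some chain $c$, and $m_p(z)$ bounds the chain $m_p(c)$, which misses $B(q,r)$. This contradicts Proposition A. \done

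The first corollary contains the theorems of Geoghegan--Ontaneda and Danielski quoted above. The second answers Danielski's question \cite[Introduction]{D} whether a cocompact space of this kind can have a one-point boundary.

\stmt{Corollary A.}{The conclusions of Theorem B hold for every complete space with a conical bicombing that is quasi-isometric to an unbounded, proper, cobounded metric space, for example to an infinite finitely generated group.}

\stmt{Corollary B.}{Let $X$ be a noncompact proper cobounded space with a consistent conical bicombing $\sigma$, not necessarily invariant under isometries. Then at least two $\sigma$-rays issue from each point.}

It is natural to ask whether every unbounded complete cobounded CAT(0) space is almost geodesically complete. The answer is no, but finite dimension of the asymptotic cones already keeps the error logarithmic. The supremum of the geometric dimensions of these cones is called the {\it telescopic dimension} \cite{CL}.

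\stmt{Theorem C.}{Let $X$ be a complete CAT(0) space of telescopic dimension $k$, where $1\le k<\infty$. Suppose that $X$ is cobounded, or that $X$ is a bounded neighborhood of the union of its $k$-flats. Then there is $C$ such that, for all $p,q\in X$, some ray issuing from $p$ passes within $C\log(2+d(p,q))$ of $q$.}

\stmt{Theorem D.}{(i) There is an unbounded complete CAT(0) space with a transitive isometry group that contains no geodesic ray.

(ii) For each $k\ge2$ there is a weakly homogeneous complete CAT(0) space of telescopic dimension $k$, with every point within distance $2$ of a $k$-flat, which has the following property. For some point $q$ there are points $p$, arbitrarily far from $q$, such that all rays issuing from $p$ stay at distance at least $\frac12\log d(p,q)-3$ from $q$.}

Thus either properness or discreteness of orbits can be dropped from Ontaneda's theorem, but not both. By (ii), finite width cannot be replaced by finite telescopic dimension in Theorem B, and the logarithm in Theorem C is optimal under the hypothesis on flats. We have not been able to decide whether it is needed under the hypothesis of coboundedness.

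Section 1 contains the definitions and section 2 the proof of Proposition A. Proposition B, Theorem A and the corollaries are proved in section 3, Theorem C in section 4, and Theorem D in section 5.

The idea of playing a homological obstruction against geodesic contraction is Ontaneda's \cite[Theorem A]{O}. Our proof of Proposition A is modelled on the nonvanishing of $H^n(G,\Z G)$ in the top degree for groups of type FP \cite[VIII.6]{Br}. It uses controlled chain maps in the manner of Kapovich--Kleiner \cite{KK} and Margolis \cite{M}, and its last step is related to the monotonicity of cohomological dimension under coarse embeddings, due to Sauer and Margolis (see \cite{M}). Theorem C is in the spirit of the higher rank hyperbolicity of Kleiner and Lang \cite{KLa}.

\sect{1. Definitions.}

Our reference for CAT(0) geometry and ultralimits is \cite{BH}. A {\it $k$-flat} is an isometrically embedded Euclidean space $\R^k$. An action is {\it cocompact} if the translates of a compact set cover the space.

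A {\it conical bicombing} \cite{DL} assigns to each pair $x,y\in X$ a constant speed geodesic $\sigma_{xy}:[0,1]\to X$ from $x$ to $y$, in such a way that
$$d(\sigma_{xy}(t),\sigma_{x'y'}(t))\le(1-t)\,d(x,x')+t\,d(y,y').$$
It is {\it consistent} if subsegments of chosen geodesics are again chosen geodesics, after reparametrization. A {\it $\sigma$-ray} is a ray all of whose subsegments are chosen geodesics. The geodesics of a CAT(0) space form a consistent conical bicombing. For any conical bicombing, closed balls contract to their centers and $m_p$ is $\frac12$-Lipschitz.

We call $X$ {\it weakly homogeneous} if there is a nondecreasing $\rho:[0,\infty)\to[0,\infty)$ with the following property. For every compact $E\subset X$, every $x\in E$ and every $y\in X$, there is a function $f:E\to X$, not necessarily continuous, with $f(x)=y$ and
$$d(f(u),f(v))\le\rho(d(u,v)),\qquad d(u,v)\le\rho(d(f(u),f(v)))\qquad(u,v\in E).$$
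A space quasi-isometric to a cobounded space is weakly homogeneous. To obtain $f$, compose the quasi-isometry with a suitable isometry and a quasi-inverse, and then correct the value at $x$ by a bounded amount.

We say that $X$ has {\it finite width} if there are $n$ and $w$ such that each compact $E\subset X$ has a finite cover by relatively open sets of diameter at most $w$, with no point in more than $n+1$ of them. This is Gromov's finite macroscopic dimension, tested on compact sets. It holds whenever $X$ has a uniformly bounded open cover of bounded multiplicity.

By Kleiner's theorem \cite[Theorem A]{K}, the {\it geometric dimension} of a complete CAT(0) space equals each of the following:

\smallskip
(K1) the supremum of the covering dimensions of its compact subsets;

(K2) the supremum of the $k$ such that $H_k(U,V;\Z)\ne0$ for some open sets $V\subset U$;

(K3) the supremum of the $k$ such that, for every $\epsilon>0$, some nonempty open subset of $\R^k$ has a $(1+\epsilon)$-bilipschitz embedding into the space.

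\stmt{1.1. Lemma.}{A metric space $X$ has finite width if one of the following holds:

(a) a group $\Gamma$ acts on $X$ cocompactly by isometries with discrete orbits;

(b) $X$ has finite asymptotic dimension, or is a complete CAT(0) space of finite geometric dimension;

(c) $X$ is quasi-isometric to a proper cobounded space $Y$.}

\pf For (a) we use a cover of the kind in \cite[2.1]{O}. For each $x$ choose $r_x>0$ such that distinct points of $\Gamma x$ are at least $2r_x$ apart. The open $r_x$-balls about the points of $\Gamma x$ are then pairwise disjoint. By cocompactness, finitely many such families cover $X$.

Part (b) follows from the definition of asymptotic dimension and from (K1).

In case (c) there are $t>0$ and a compact $Y_0\subset Y$ such that every ball $B(x,t)$ admits a map to $Y_0$ sending points at distance $\ge t$ to points at distance $\ge1$. So the $t$-separated subsets of these balls have uniformly bounded cardinality. The open $t$-balls about a maximal $t$-separated subset therefore cover $X$ with bounded multiplicity. \done

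\sect{2. Proof of Proposition A.}

The plan is as follows. Finite width gives a degree in which cycles can be filled by linear operators of bounded displacement. Take the least such degree $j$. If all $(j-1)$-cycles far from a ball bounded outside that ball, we could build such operators in degree $j-1$ as well. So some of these cycles do not bound, and weak homogeneity lets us carry them to any point.

In this section $C_*(W)$, for $W\subset X$, is the augmented complex over $\Z/2$ spanned by the singular simplices in $W$ of diameter at most $1$. By subdivision, it computes $\tilde H_*(W;\Z/2)$. Cycles are reduced cycles, and chain maps preserve the augmentation. We write $v_\tau$ for the first vertex of a simplex $\tau$, and $|c|$ for the union of the images of the simplices in a chain $c$. The span of a set $A$ of simplices is $\langle A\rangle$.

We begin with a form of the acyclic carrier lemma.

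\stmt{2.1. Lemma.}{Let $L$ be a simplicial complex, or a set of singular simplices closed under taking faces. Suppose that each simplex $\tau$ of $L$ is assigned a point $x_\tau\in X$, with $d(x_\tau,x_{\tau'})\le c$ whenever $\tau'$ is a face of $\tau$.

(a) There is a chain map $\theta:C_*(L)\to C_*(X)$ with $|\theta\tau|\subset B(x_\tau,c\dim\tau)$.

(b) Suppose two chain maps $\theta,\theta':C_*(L)\to C_*(X)$ satisfy $|\theta\tau|\cup|\theta'\tau|\subset B(x_\tau,c')$ for $\dim\tau\le n$. Then in degrees $\le n$ we have $\theta+\theta'=\partial s+s\partial$, where $s$ is linear and $|s\tau|\subset B(x_\tau,c'+c\dim\tau)$.}

\pf Induct on $\dim\tau$, starting with $\theta\tau=x_\tau$ for vertices in (a), and with $s=0$ in degree $-1$ in (b). The cycle $\theta\partial\tau$, respectively $\theta\tau+\theta'\tau+s\partial\tau$, lies in the indicated ball. That ball is contractible, so the cycle bounds there. \done

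Say that $P_j$ holds, with constant $K\ge1$, if for every finite set $A$ of $j$-simplices there is a linear map $s:\langle A\rangle\to C_{j+1}(X)$ such that
$$|s\tau|\subset B(v_\tau,K)\ \mbox{ for }\tau\in A,\qquad \partial sz=z\ \mbox{ for every cycle }z\in\langle A\rangle.$$
The map $s$ may depend on $A$, but $K$ may not. Given $s$, put $\pi=\mathrm{id}+\partial s$ on $\langle A\rangle$. Then
\begin{equation}\label{pi}
\partial\pi=\partial,\qquad |\pi\tau|\subset B(v_\tau,K),\qquad \pi a=\pi b\ \mbox{ whenever }\partial a=\partial b .
\end{equation}

\stmt{Claim 1.}{$P_n$ holds for some $n$, and $P_0$ fails.}

Take $n,w$ from the definition of finite width, and let $A$ be a finite set of $n$-simplices. For each of the finitely many cycles $z\in\langle A\rangle$ choose $a_z$ with $\partial a_z=z$. Let $L$ consist of $A$, the simplices of the $a_z$, and all their faces, and let $E$ be the compact union of their images. Cover $E$ as in the definition of finite width. The nerve $N$ of this cover has dimension at most $n$.

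There is $\delta>0$ such that each set $E\cap B(x,\delta)$, $x\in E$, lies in a member $U(x)$ of the cover. Send a simplex in $E$ of diameter at most $\delta$, with vertices $x_0,\dots,x_i$, to the simplex $\{U(x_0),\dots,U(x_i)\}$ of $N$, or to $0$ if there is a repetition. This defines a chain map. Precomposing it with a sufficiently high power of barycentric subdivision gives a chain map $\alpha:C_*(L)\to C_*(N)$.

Assign to each simplex of $N$ a point common to its members. Lemma 2.1(a), with $c=w$, gives $\beta:C_*(N)\to C_*(X)$, and
$$|\beta\alpha\tau|\subset B(v_\tau,(n+1)w+1).$$
By Lemma 2.1(b), $\mathrm{id}+\beta\alpha=\partial s+s\partial$, with $|s\tau|\subset B(v_\tau,(n+1)(w+1))$ for $\tau\in A$. Since $C_{n+1}(N)=0$, we have $\alpha z=\partial\alpha a_z=0$ for each cycle $z\in\langle A\rangle$. Hence $z=\partial sz$, and $P_n$ holds.

Suppose $P_0$ holds with constant $K$, and take points $x,y$ with $d(x,y)>2K$. The equation $\partial sx+\partial sy=x+y$ forces $\partial sx=x$. This is impossible, as boundaries have augmentation zero. Claim 1 is proved.

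\medskip
From now on $j\ge1$ is the least index for which $P_j$ holds, and $K$ is its constant.

\stmt{Claim 2.}{For every $R>0$ there are a point $x$ and a $(j-1)$-cycle outside $B(x,R)$ that does not bound outside $B(x,2K+1)$.}

Suppose this fails for some $R$. We shall deduce $P_{j-1}$. Let $A$ be a finite set of $(j-1)$-simplices and $Z$ the finite space of cycles in $\langle A\rangle$. For $z\in Z$ choose $a_z$ with $\partial a_z=z$. Choose a finite set $Q$ such that the balls $B(x,1)$, $x\in Q$, cover all the $|a_z|$. Whenever $x\in Q$ and $z\in Z$ lies outside $B(x,R)$, choose also a chain $a_{z,x}$ outside $B(x,2K+1)$ with boundary $z$.

Apply $P_j$ to the finitely many simplices of all the $a_z$ and $a_{z,x}$, and set $\Phi(z)=\pi a_z$. By (\ref{pi}), $\Phi$ is linear and $\partial\Phi(z)=z$. Write
$$\Phi(z)=\sum_\tau\lambda_\tau(z)\,\tau,$$
a finite sum in which the $\lambda_\tau$ are nonzero linear forms on $Z$. Each $\tau$ in this sum lies in $B(x_\tau,K+1)$ for some $x_\tau\in Q$.

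Let $V_\tau$ be the span of the simplices of $A$ that miss $B(x_\tau,R)$. For $z\in Z\cap V_\tau$, (\ref{pi}) shows that $\Phi(z)=\pi a_{z,x_\tau}$ and that this chain misses $B(x_\tau,K+1)$. Thus $\lambda_\tau$ vanishes on $Z\cap V_\tau$, so it extends to a linear form on $\langle A\rangle$ that vanishes on $V_\tau$.

Using these extensions, define $s'(\kappa)=\sum_\tau\lambda_\tau(\kappa)\tau$ for $\kappa\in A$. Then $\partial s'z=z$ for $z\in Z$. If $\lambda_\tau(\kappa)\ne0$, then $\kappa$ meets $B(x_\tau,R)$, and so $|\tau|\subset B(v_\kappa,R+K+2)$. Hence $P_{j-1}$ holds with constant $R+K+2$, contrary to the choice of $j$. Claim 2 is proved.

\stmt{Claim 3.}{There is $r$ such that, for all $q\in X$ and $R\ge r$, some $(j-1)$-cycle outside $B(q,R)$ does not bound outside $B(q,r)$.}

With $\rho$ as in the definition of weak homogeneity, put
$$c_1=j\rho(1),\qquad c_2=\rho(2c_1+2K+1),\qquad c_3=(j+1)c_2+j,$$
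$$r=c_1+2K+\rho(2K+1+jc_2).$$
Given $q$ and $R$, let $R'=\max\{\rho(R+c_1),\,c_3+2K+1\}$. Claim 2 gives a point $x$ and a cycle $z=\partial a$ outside $B(x,R')$ that does not bound outside $B(x,2K+1)$. Let $E=|a|\cup\{x\}$, and let $f:E\to X$, with $f(x)=q$, be given by weak homogeneity.

Lemma 2.1(a), applied to the points $f(v_\tau)$, gives $f_\#:C_*(E)\to C_*(X)$ with $|f_\#\tau|\subset B(f(v_\tau),c_1)$ in degrees $\le j$. As $R'\ge\rho(R+c_1)$, the cycle $f_\#z$ lies outside $B(q,R)$. We show that it does not bound outside $B(q,r)$.

Let $W=\bigcup_{e\in E}B(f(e),c_1+K)$, and choose $g:W\to E$ with $d(f(g(u)),u)\le c_1+K$. Points at distance $\le1$ are sent by $g$ to points at distance $\le c_2$. So Lemma 2.1(a) gives $g_\#:C_*(W)\to C_*(X)$ with $|g_\#\tau|\subset B(g(v_\tau),jc_2)$ in degrees $\le j$.

If $e\in E$ and $d(u,f(e))\le c_1$, then $d(g(u),e)\le c_2$. Hence $|g_\#f_\#\tau|\subset B(v_\tau,(j+1)c_2)$ in degrees $\le j$. By Lemma 2.1(b), $z+g_\#f_\#z$ bounds within distance $c_3$ of $|z|$, and therefore outside $B(x,2K+1)$. Consequently every chain with boundary $g_\#f_\#z$ meets $B(x,2K+1)$.

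Now suppose $f_\#z=\partial b$ with $b$ outside $B(q,r)$. Apply $P_j$ to the simplices of $b$ and $f_\#a$. By (\ref{pi}), the chain
$$b'=\pi b=\pi f_\#a$$
has boundary $f_\#z$, misses $B(q,r-K)$, and lies in $W$. Thus $g_\#b'$ is defined, and it must meet $B(x,2K+1)$. So some vertex $u$ of $b'$ has $d(g(u),x)\le2K+1+jc_2$. But then
$$d(u,q)\le c_1+K+\rho(2K+1+jc_2)=r-K,$$
a contradiction. This proves claim 3, which is Proposition A with $i=j-1$. \done

\sect{3. Proof of Proposition B, Theorem A and the Corollaries.}

\pf[Proof of Proposition B.]
In place of compactness we use the shadowing argument familiar from expanding maps. Put $z_0=q$ and choose $z_1,z_2,\dots$ successively with
$$d(m_p(z_{i+1}),z_i)\le e_i:=a+b\log T_i,\qquad T_i=2+d(p,z_i).$$
Then $T_{i+1}\le2(T_i+e_i)\le MT_i$, where $M=2(1+a+b)$. Hence
$$\sum_{i\ge0}2^{-i}e_i\le e:=2a+2b\log M+2b\log T_0 .$$
Since $m_p$ is $\frac12$-Lipschitz, its iterates satisfy
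$$d\big(m_p^{\,l+1}(z_{i+l+1}),\,m_p^{\,l}(z_{i+l})\big)\le2^{-l}e_{i+l}.$$
By completeness, $x_i=\lim_{l\to\infty}m_p^{\,l}(z_{i+l})$ exists for each $i$. We have $m_p(x_{i+1})=x_i$ and $d(x_0,q)\le e$.

Suppose $x_0\ne p$. Follow $\sigma_{px_0}$ and then the second halves of $\sigma_{px_1},\sigma_{px_2},\dots$ in turn. Along this path the distance from $p$ equals arclength and tends to infinity. So the path is a geodesic ray through $x_0$. If $\sigma$ is consistent, its initial segment ending at $x_i$ is $\sigma_{px_i}$, and it is a $\sigma$-ray.

If $x_0=p$, any ray (or $\sigma$-ray) issuing from $p$ will do. One exists, because for $q$ far enough from $p$ we have $e<d(p,q)$ and the first case occurs. \done

\pf[Proof of Theorem A and Corollary A.]
The spaces in question are weakly homogeneous, as noted in section 1, and have finite width by Lemma 1.1. Apply Theorem B. \done

\pf[Proof of Corollary B.]
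Otherwise, by Corollary A, $X$ lies in a bounded neighborhood of a single ray issuing from some point $p$. There is then a constant $c$ with $d(x,y)\le|d(p,x)-d(p,y)|+c$ for all $x,y$. But coboundedness provides arbitrarily long geodesics whose midpoints are within a fixed distance of $p$, and their endpoints violate this inequality. \done

\sect{4. Proof of Theorem C.}

We shall see that a geodesic ending on a flat of top dimension can be prolonged along the flat, with a bounded error each time the length of the prolongation doubles. Adding these errors gives the logarithm.

By (K3), a complete CAT(0) space $X$ has telescopic dimension at least $k$ if and only if the following holds.

\smallskip
$(F_k)$ {\it For every finite $P\subset\R^k$ and every $\epsilon>0$ there are $R>1/\epsilon$ and $f:P\to X$ with $(1-\epsilon)R|u-v|\le d(f(u),f(v))\le R|u-v|$ for all $u,v\in P$.}
\smallskip

\noindent In particular, an ultrapower of $X$ has the same telescopic dimension as $X$.

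The first lemma is a version of Kleiner's construction of flats \cite{K}. We include a proof because our spaces need not be proper.

\stmt{4.1. Lemma.}{If a complete CAT(0) space $X$ has telescopic dimension at least $k\ge1$, there are $1$-Lipschitz maps $f_i:\R^k\to X$ with $d(f_i(u),f_i(v))\to|u-v|$ for all $u,v$.}

\pf By \cite{LS}, a $1$-Lipschitz map from a subset of $\R^k$ to $X$ extends to a $1$-Lipschitz map on $\R^k$. Given $\epsilon>0$, apply $(F_k)$ with a smaller tolerance to a fine net in the ball of radius $2$, rescale, and extend. We get $R>1/\epsilon$ and a $1$-Lipschitz $f:\R^k\to X$ such that
$$d(f(u),f(v))\ge|u-v|-\epsilon R\qquad\mbox{for }|u|,|v|\le2R.$$
For $0<|v|\le R$ put $\delta_v(a)=|v|-d(f(a),f(a+v))\ge0$. By the triangle inequality, the sum of $\delta_v$ over the points of a progression $a+\Z v$ lying in $B(0,R)$ is at most $\epsilon R$. The progressions that meet this ball have representatives in a box of volume $|v|(2R)^{k-1}$. Hence
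$$\int_{B(0,R)}\delta_v\le\epsilon R\,|v|\,(2R)^{k-1}.$$
Fix a finite $P\subset\R^k$, and take $\epsilon$ so small that $P\subset B(0,R/2)$. The average over $a\in B(0,R/2)$ of $\sum_{u\ne u'\in P}\delta_{u'-u}(a+u)$ is at most $\epsilon$ times a constant depending only on $P$ and $k$. So some translate $f(a+\cdot)$ changes distances in $P$ by at most that amount. Now let $P$ exhaust a countable dense set, choosing $\epsilon$ small enough at each stage. \done

In the next two statements $Y$ is a complete CAT(0) space of telescopic dimension $k$, $1\le k<\infty$, and we use vector notation inside flats. The following lemma rests on the fact that top-dimensional homology classes cannot be pushed off their supports, as in Kleiner--Leeb \cite{KL}.

\stmt{4.2. Lemma.}{There is $h\ge1$ with the following property. Let $F\subset Y$ be a $k$-flat, $y\in F$, and $g:\{u\in\R^k:|u|\le2h\}\to Y$ a $1$-Lipschitz map with $d(g(u),y+u)\le3h/2$ for all $u$. Then $d(g(u),y)\le h/8$ for some $u$.}

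\pf Otherwise take counterexamples for $h=1,2,\dots$, rescale by $1/h$, and pass to an ultralimit based at the points $y$. We get an asymptotic cone $Y'$, a $k$-flat $F'\subset Y'$ with origin $0$, and a continuous map $g$ from the ball of radius $2$ in $F'$ to $Y'$, with $d(g(u),u)\le3/2$ and $d(g(u),0)\ge1/8$. Let $S$ be the boundary sphere of that ball, and put
$$U=\{x\in Y':d(x,0)>1/10\},\qquad V=\{x\in Y':d(x,F')<1/20\}.$$
The geodesic homotopy from the inclusion of $S$ to $g|_S$ stays in $U$. So $S$ bounds in $U$, and it also bounds in $V$. Since $Y'$ is contractible, (K2) gives $H_k(U\cup V;\Z)\cong H_{k+1}(Y',U\cup V;\Z)=0$. By Mayer--Vietoris, $S$ bounds in $U\cap V$. But the nearest point projection to $F'$ fixes $S$ and maps $U\cap V$ into $F'\setminus\{0\}$, where $S$ does not bound. \done

\stmt{4.3. Proposition.}{There is $C_0$ such that, for every $p\in Y$ and every point $x$ of a $k$-flat $F\subset Y$, some $z\in Y$ satisfies $d(m_p(z),x)\le C_0\log(2+d(p,x))$.}

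\pf Let $\phi_t$ move each point a distance $t$ along its geodesic to $p$, stopping at $p$. Then $\phi_s\phi_t=\phi_{s+t}$, and $\phi_t$ is $1$-Lipschitz by triangle comparison. Take $h$ from Lemma 4.2. In both claims below we assume that $s\ge h$, $y\in F$ and $d(p,y)\ge s+3h$.

\stmt{Claim 1.}{If $d(\phi_sy,F)\le2h$, there is $y'\in F$ with $d(\phi_{s/4}y',y)\le h/8$.}

Choose a vector $v$ with $d(\phi_sy,y-v)\le2h$, and put $z=y+v/4$. By convexity of $d(p,\cdot)$,
$$d(p,z)-d(p,y)\ge\tfrac14\big(d(p,y)-d(p,y-v)\big)\ge\tfrac14(s-2h)\ge-h.$$
So $d(p,z+u)\ge s$ for $|u|\le2h$. Let $b=d(\phi_sz,z-v)$. Comparing the points a quarter of the way along the geodesics from $z+u$ to $\phi_s(z+u)$ and to $z+u-v$, we find
\begin{equation}\label{quarter}
d(\phi_{s/4}(z+u),y+u)\le\tfrac14\,d(\phi_s(z+u),z+u-v)\le\tfrac14(b+2|u|).
\end{equation}
Since $z-v=y-\frac34v$, the case $u=0$ gives
$$b\le d(\phi_sz,\phi_{3s/4}y)+d(\phi_{3s/4}y,y-\tfrac34v)\le\tfrac14b+\tfrac34\cdot2h.$$
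Thus $b\le2h$, and the right side of (\ref{quarter}) is at most $3h/2$. Claim 1 follows from Lemma 4.2 applied to $g(u)=\phi_{s/4}(z+u)$.

\stmt{Claim 2.}{If $d(\phi_sy,F)\le h$, there is $y'\in F$ with $d(\phi_{2s}y',y)\le h$ and $d(p,y')\ge2s+3h$.}

We construct $y_0=y,y_1,\dots,y_8\in F$ with $d(\phi_{is/4}y_i,y)\le ih/8$. Suppose $y_i$ is given. Then $\phi_{is/4}y_i\ne p$, so
$$d(p,y_i)\ge is/4+d(p,y)-ih/8\ge s+3h.$$
Also $d(\phi_{s+is/4}y_i,F)\le ih/8+h\le2h$. The distance to $F$ is convex along $[y_i,p]$ and vanishes at $y_i$, so it is nondecreasing. Hence $d(\phi_sy_i,F)\le2h$, and claim 1 applied to $y_i$ gives $y_{i+1}$. The point $y'=y_8$ has $d(p,y')\ge3s+2h\ge2s+3h$, which proves claim 2.

\medskip
Let $T=d(p,x)$. If $T<4h$, take $z=p$. Otherwise claim 2 applies to $x_0=x$ with $s=h$. Its conclusion supplies its own hypotheses for $y'$ and $2s$. So we obtain $x_1,x_2,\ldots\in F$ with $d(\phi_{2^ih}x_i,x_{i-1})\le h$.

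Put $n=\lceil\log_2T\rceil$ and $t=(2^{n+1}-2)h\ge T$. Then $d(\phi_tx_n,x)\le nh$. If $nh\ge T$, take $z=p$ again. If not, take $z=\phi_{t-T}x_n$. In this case $\phi_Tz\ne p$ and $|d(p,z)-2T|\le nh$. So $m_p(z)$ is within $nh/2$ of $\phi_Tz$, and within $3nh/2$ of $x$. \done

\pf[Proof of Theorem C.]
By Proposition B, it suffices to find $a$ and $b$, independent of $p$, such that each $q$ is within $a+b\log(2+d(p,q))$ of a point of $m_p(X)$. Under the hypothesis on flats, apply Proposition 4.3 to a point $x$ of a flat near $q$.

If $X$ is cobounded, compose the maps $f_i$ of Lemma 4.1 with isometries so that $d(f_i(0),q)\le D$, where $D$ depends only on $X$. Their ultralimit is a $k$-flat within $D$ of $q$ in a fixed ultrapower $Y$ of $X$. Proposition 4.3 gives a point $z=(z_i)$ of $Y$ with
$$d(m_p(z),q)\le D+C_0\log(2+D+d(p,q)).$$
As $m_p(z)=(m_p(z_i))$, some $z_i\in X$ satisfies the same bound increased by $1$. \done

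\sect{5. Proof of Theorem D.}

\pf[Proof of (i).]
The unit cube in $\ell^2$ is a familiar unbounded convex set without rays. We make it homogeneous by changing the base point. Let $I=[0,1]^2$, define $a:I\to[0,1]$ by $a(s,t)=s$, and let
$$X=\{x:I\to[0,1]\ :\ x-a\in\ell^2(I)\},\qquad d(x,y)=\|x-y\|_2 .$$
This is an unbounded closed convex subset of an affine Hilbert space, so it is complete and CAT(0). Along a ray, each coordinate would be affine and bounded, hence constant. So there are no rays.

A point $x\in X$ differs from $a$ at only countably many indices. Thus for every $s\in[0,1]$ both $x^{-1}(s)$ and $a^{-1}(s)$ have the cardinality of the continuum, and there is a permutation $\gamma$ of $I$ with $a\circ\gamma=x$. The map $y\mapsto y\circ\gamma$ is an isometry of $X$ onto itself taking $a$ to $x$. \done

\pf[Proof of (ii).]
We build a block in which height can be gained only by moving logarithmically far from an axis, and then attach copies of the block everywhere.

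Fix a point $o$ in hyperbolic space $\HH^k$, and give
$$N=\{(u,t)\in\HH^k\times\R\ :\ t\le\cosh d(o,u)\}$$
its length metric. In polar coordinates $(w,\theta)$ about $o$, the metric of $\partial N$ is
$$dw^2+\sinh^2w\,d\theta^2+(d\cosh w)^2=(d\sinh w)^2+\sinh^2w\,d\theta^2,$$
so $\partial N$ is intrinsically $\R^k$. By \cite{ABB}, a Riemannian manifold with boundary is locally CAT(0) if both its interior and its boundary have nonpositive sectional curvature. As $N$ is complete and contractible, it is CAT(0). Projection onto the convex set $\{t\ge\cosh d(o,u)\}$ retracts $N$ onto $\partial N$ without increasing lengths. So $\partial N$ is a $k$-flat in $N$.

Next, for a complete CAT(0) space $W$, the warped product $\R\times_{e^s}W$ is complete and CAT($-1$) \cite[Theorem 1.1]{AB}. The map $u\mapsto(0,u)$ changes each distance $d$ to $2\,\mathrm{arsinh}(d/2)$, as for a horocycle in $\HH^2$. Let $Y$ be the wedge of these warped products at the points $(0,x)$, where $(W,x)$ runs through the isometry types of pointed separable complete CAT(0) spaces. Call the wedge point $o$ as well.

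The {\it block} is the union of $N$ and $Y\times(-\infty,1]$, glued along their common {\it axis} $\{o\}\times(-\infty,1]$. Its {\it apex} is the point $(o,1)\in\partial N$. From each point $x$ of the block a geodesic ray $\alpha_x$ runs vertically downward.

Start with one block, with apex $q$. For each point $x$ of a block already placed, take a new block and a flat half-strip $[0,1]\times(-\infty,0]$. Glue one infinite side of the half-strip to $\alpha_x$ and the other to the axis of the new block. Repeat countably many times, and let $X$ be the union.

By the gluing theorem \cite[II.11]{BH}, $X$ is CAT(0) and the blocks and half-strips are convex. Distinct blocks are at distance at least $1$. So a Cauchy sequence either ends up in one half-strip or approaches one block, and $X$ is complete. Every point is within $2$ of an apex, hence of a $k$-flat. The vertical rays $\alpha_x$ are defined for all $x\in X$. Downward translation does not increase lengths, so $d(\alpha_x(s),\alpha_y(s))\le d(x,y)$.

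\stmt{Claim 1.}{$X$ is weakly homogeneous and has telescopic dimension $k$.}

Let $E\subset X$ be compact, $x\in E$ and $y\in X$. The closed convex hull of $E$ is separable. So $E$ maps into the copy of $Y\times\{1\}$ at an apex within $2$ of $y$, with $x$ going to the apex and each distance $d$ changed to $2\,\mathrm{arsinh}(d/2)$. Redefining the image of $x$ to be $y$ proves weak homogeneity.

The telescopic dimension is at least $k$, since $X$ contains $k$-flats. If it were larger, Lemma 4.1 would give a $(k+1)$-flat $G$ in an unscaled ultralimit of $X$ with moving base points. A point at positive distance from the limit of the union of the blocks has a planar neighborhood, and so is not in $G$. Being connected, $G$ lies in the limit of a single sequence of blocks.

In that limit, the flat $\partial N$ and the axis contribute a closed set of Hausdorff dimension at most $k$. Some small ball of $G$ avoids this set. The ball then embeds isometrically in $Y'\times\R$, where $Y'$ is either $\HH^k$ or an ultralimit of $Y$. The last coordinate is affine on the ball, and $k+1\ge3$, so one of its level sets contains a flat disc. This is impossible because $Y'$ is CAT($-1$). Claim 1 is proved.

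\stmt{Claim 2.}{There are $1$-Lipschitz functions $t,w$ on $X$ with $t(q)=1$, $w(q)=0$ and $t\le e^w$, such that along each $\alpha_x$ the function $w$ is constant and $t$ decreases at unit speed.}

On the first block let $t$ be the last coordinate, and let $w$ be $d(o,u)$ on $N$ and $0$ on $Y\times(-\infty,1]$. There $t\le\cosh w\le e^w$. Moving horizontally across a half-strip toward the new block, keep $t$ constant and let $w$ increase at unit speed. This preserves the inequality. On the new block use the same functions as on the first, plus the constants required by continuity. If their values at its apex are $t_0$ and $w_0$, then $w\ge w_0\ge0$ on this block, and
$$t\le t_0-1+e^{w-w_0}\le e^{w_0}-1+e^{w-w_0}\le e^w.$$
Claim 2 follows by induction.

\medskip
Finally, let $T$ be large and $p=\alpha_q(T^2)$. Suppose a ray issuing from $p$ contains a point $y$ with $r=d(y,q)\le\log T$. Let $x$ be the point of the ray at distance $T$ beyond $y$, and let $\ell=d(p,x)$. Then $T^2\le\ell\le T^2+2T$ and
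$$d(p,\alpha_x(T^2))\le d(q,x)\le2T.$$
Compare the geodesics from $x$ to $p$ and from $x$ to $\alpha_x(T^2)$ at the fraction $T/\ell$ of their lengths. We find that $y$ is within $2$ of $y'=\alpha_x(T^3/\ell)$. Hence $w(x)=w(y')\le r+2$, while for large $T$
$$t(x)=t(y')+T^3/\ell\ge T^3/\ell-r-1\ge T/2.$$
Claim 2 gives $T/2\le e^{r+2}$. Therefore $r\ge\log T-3=\frac12\log d(p,q)-3$. \done

\end{document}
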